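# Spectral functions of the strongly interacting 3D Fermi gas beyond the T-matrix approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real-frequency calculations for the degenerate Fermi gas with zero-range interactions have so far been restricted to T-matrix approximations, whose self-energies are convolutions. Here we remove this restriction. On a contour tilted between real and imaginary time, every higher-order self-energy diagram converges absolutely without an ultraviolet cutoff. The proof yields a Monte Carlo estimator with bounded weights. At any fixed order, it gives the corrections to the self-consistent T-matrix in real frequencies at a cost polynomial in the inverse accuracy and the inverse resolution. Numerical analytic continuation, in contrast, has a worst-case cost exponential in the inverse resolution. We also construct an iteration for the self-consistent real-time propagators of any finite truncation of the Luttinger-Ward functional. It converges faster than geometrically whenever these propagators exist and obey the usual short-time bounds. All results are analytical.

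## I. Introduction

Ultracold fermions near a Feshbach resonance are a standard test of many-body theory, because a single parameter fixes an interaction that is too strong for perturbation theory. Experiments now resolve their single-particle spectrum in homogeneous samples [1,2]. This has renewed the question of how large the pseudogap above the critical temperature $T_c$ is.

Johansen, Frank and Lang [3] solved the self-consistent T-matrix approximation [4] directly in real frequencies and found only a weak pseudogap. Their method avoids numerical analytic continuation (NAC) by treating the self-energies as convolutions and integrating the chirped oscillations $e^{-ik^2t/2m}$ analytically. Other real-frequency calculations for this gas [5–7] also stay at the T-matrix level. What remains uncontrolled is therefore the approximation itself. Reference [3] leaves open the extension to diagrams that are not convolutions.

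In imaginary time, such diagrams have been sampled up to ninth order [8] and resummed [9]. In real frequencies, high-order diagrams have been evaluated for lattice models and the electron gas by performing the Matsubara sums analytically [10–12], recently with dressed lines as well [13]. Pole representations have made self-consistent real-frequency $GW$ and second-order calculations practical [14]. To our knowledge, none of these methods has been applied to zero-range interactions, or comes with a cost bound that survives the zero-range limit. In that limit the pair propagator decays only as $\omega^{-1/2}$, and real-time momentum integrals converge only through oscillations.

In this work we show that every diagram of order $N$ beyond the self-consistent T-matrix can be computed at frequency $\omega+i\eta$, with error $\epsilon T$, from

$$
O\!\left(\epsilon^{-2}\left[1+(2T+|\omega|)/\eta\right]^{4N-2}\right)
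$$

independent samples. This holds at any scattering length and any $T>T_c$, uniformly in momentum. No cutoff or artificial broadening enters the propagators. We then show how to iterate such diagrams to self-consistency.

Section II fixes the notation and assumptions. The contour and the central estimate are derived in Sec. III and turned into an algorithm in Sec. IV. Section V treats self-consistency, Sec. VI compares with NAC, and Sec. VII concludes.

## II. The zero-range Fermi gas

We consider a balanced two-component gas with mass $m$, chemical potential $\mu$ and scattering length $a$, and write $\xi_k=k^2/2m-\mu$. We set $\hbar=k_B=1$, and also $T=1$ unless it is displayed.

Let $X$ denote the fermion propagator $G$, with $\chi=-1$, or the pair propagator $\Gamma$, with $\chi=+1$. The spectral representation

$$
X(k,\tau)=-\int\frac{d\omega}{2\pi}\,\frac{e^{-\omega\tau}}{1-\chi e^{-\omega}}\,\mathcal A_X(k,\omega) \tag{1}
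$$

is analytic in $\tau=s+it$ for $0<s<1$. Here $s$ is imaginary time and $t$ is real time. If the spectral functions have their physical signs, $\mathcal A_G\ge0$ and $\omega\mathcal A_\Gamma\ge0$, then

$$
|X(k,s+it)|\le|X(k,s)| . \tag{2}
$$

We use the momentum norms $\|X\|_\infty=\sup_k|X|$ and $\|X\|_1=\int\frac{d^3k}{(2\pi)^3}|X|$. Our estimates require only that, for some constant $M$,

$$
\|X(\tau)\|_1\le M s^{-p_X},\qquad \|X(\tau)\|_\infty\le M s^{3/2-p_X},\qquad p_G=\tfrac32,\quad p_\Gamma=2 . \tag{3}
$$

These are the short-time singularities of the vacuum propagators.

Appendix C derives (3) for any self-consistent T-matrix solution with the following standard properties:

- The spectral functions have their physical signs, and $\mathcal A_G$ is normalized.
- The local propagators $\|G(s)\|_1$ and $\|\Gamma(s)\|_1$ are finite at $s=1/2$ and as $s\to1$, where they give the density and the contact.
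- The static pair propagator is bounded in momentum. This is what we mean by $T>T_c$.

Below, $C$ denotes constants that may depend on the physical parameters, on $M$ and on the diagram order. They never depend on momentum, time, frequency or accuracy.

## III. Field theoretical method

### A. Diagrams beyond the T-matrix

We use the Feynman rules of Ref. [8]. At a *pairing* vertex two fermions enter and a pair leaves. At a *breakup* vertex the reverse happens. A diagram of order $N$ for the fermion self-energy $\Sigma$ or the pair self-energy $\Pi$ is connected and has $2N$ vertices, $3N-1$ lines and $N$ loop momenta. Its sign is $(-1)^{N+L}$, where $L$ counts the closed fermion loops. The external line enters at a vertex $u$ and leaves at a vertex $v$.

We call two fermion lines that join the same two vertices a *bubble*. The self-consistent T-matrix keeps only $N=1$, that is, the loop $\Gamma G$ for $\Sigma$ and the bubble for $\Pi$. It can be improved systematically in two ways.

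The first is to expand around the T-matrix solution with a shifted action [15]. The exact self-energy is then formally the T-matrix one plus all irreducible diagrams, built from T-matrix propagators, that contain neither a bubble nor a loop $\Gamma G$. The second is to keep all skeleton diagrams up to some order and solve them self-consistently. This amounts to a higher truncation of the Luttinger-Ward functional.

In both cases all new diagrams are free of bubbles. The first one appears at third order. With numbers standing for space-time points, it reads

$$
\begin{aligned}
\Sigma^{(3)}(3'-1)=\int d1'\,d2\,d2'\,d3\;&\Gamma(1'-1)\,G(2-1')\,\Gamma(2'-2)\,G(3-2')\,\Gamma(3'-3)\\
&\times G(3-1')\,G(2-3')\,G(1-2').
\end{aligned}\tag{4}
$$

This crossed diagram contains the exchange of a fermion between an atom and a pair, and it does not factorize into convolutions.

### B. Tilted contour

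The thermal time contour may be deformed as long as imaginary time does not decrease along it [16]. Triangular contours have been used, for instance, in complex Langevin simulations [17]. We use this freedom to control the ultraviolet.

For a slope $\kappa$, define the rhombus

$$
D_\kappa=\{s+it:\ 0<s<1,\ |t|\le\kappa\min(s,1-s)\}.
$$

Given an external time $\tau=s+it\in D_\kappa$, we take the contour $x+ih(x)$ with $0\le x\le1$ and

$$
h(x)=\operatorname{sgn}(t)\,\max\bigl(0,\ |t|-\kappa|x-s|\bigr). \tag{5}
$$

We place $u$ at $x=0$ and $v$ at $x=s$. A line $e$ directed from $x$ to $x'$ has length $\ell_e=(x'-x)\bmod1$ and time argument

$$
\tau_e=\ell_e+i\,[h(x')-h(x)].
$$

Since $h(0)=h(1)=0$ and $|h'|\le\kappa$, every $\tau_e$ lies in $D_\kappa$. Since $h$ has one sign, $|\operatorname{Im}\tau_e|\le|t|$.

A diagram $Y$ contributing to $\Sigma$ or $\Pi$ now takes the form

$$
Y(k,\tau)=\int_0^1\prod_{i=1}^{2N-2}dx_i\,[1+ih'(x_i)]\int\prod_{l=1}^N\frac{d^3q_l}{(2\pi)^3}\;(\pm)\prod_eX_e(k_e,\tau_e). \tag{6}
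$$

The sign is $(-1)^{N+L}$ times a factor $-1$ for each fermion line with $x'<x$. The product of the Jacobians has modulus at most

$$
J=(1+\kappa^2)^{N-1}.
$$

Our central estimate is the following. *If the lines obey (3) on $D_\kappa$, every diagram without bubbles converges absolutely, and*

$$
\|\Sigma(\tau)\|_\infty\le CJ\,w(s),\qquad\|\Pi(\tau)\|_\infty\le CJ\,s^{-1/2},\qquad\|\Pi(\tau)\|_1\le CJ\,s^{-2}, \tag{7}
$$

*where $w(s)=s^{-1/2}(1-s)^{-1/4}$. The constant is independent of $\kappa$ and linear in the $M$ of each line.* The proof is given in Sec. III C and uses no analyticity.

We first check that (6) is the analytic continuation of the imaginary-time diagram, adapting the complex-scaling argument of Ref. [18]. Suppose the lines are analytic and obey (3) inside $D_{\kappa'}$, where $\kappa<\kappa'\le\infty$. Replace $ih$ by $\zeta h$ throughout (6), with

$$
\kappa|\operatorname{Re}\zeta|+(\kappa/\kappa')|\operatorname{Im}\zeta|<1 .
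$$

This open convex set contains $0$ and $i$. On it, all time arguments stay inside $D_{\kappa'}$ and satisfy $\operatorname{Re}\tau_e\ge(1-\kappa|\operatorname{Re}\zeta|)\ell_e$. The estimates of Sec. III C then bound the integral of the modulus locally uniformly in $\zeta$, so the integral is analytic in $\zeta$.

For real $\zeta$, the map $x\mapsto x+\zeta h(x)$ is an increasing bijection of $[0,1]$. Changing variables gives the imaginary-time diagram at $s+\zeta t$. The value at $\zeta=i$ is therefore its continuation to $s+it$. The choice $\tau=(1+i\kappa)/2$ shows that this continuation exists throughout the interior of $D_{\kappa'}$.

### C. Power counting

We follow the spanning-tree form of Weinberg's power counting [19,20]. The ingredient specific to the Fermi gas is that short lines all run forward in time, so they can only form vacuum scattering processes.

Fix the positions $x_i$. Let $\mathcal T$ be a spanning tree of minimal total length, and let $e_*$ be the longest line on the tree path from $u$ to $v$. The signed lengths along this path add up to $s$ modulo 1. The length $\ell_*$ of $e_*$ therefore satisfies

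$$
\ell_*\ge\min(s,1-s)/2N. \tag{8}
$$

Removing $e_*$ leaves a forest $\mathcal F$ of two trees, one containing $u$ and the other $v$.

Choose the momenta of the lines outside $\mathcal T$ as loop momenta. Bound these lines with $\|\cdot\|_1$ and the tree lines with $\|\cdot\|_\infty$. By (3),

$$
\int\prod_l\frac{d^3q_l}{(2\pi)^3}\prod_e|X_e|\le M^{3N-1}\,Q\prod_{e\in\mathcal T}\ell_e^{-1},\qquad Q=\prod_e\ell_e^{-p_e}\prod_{e\in\mathcal T}\ell_e^{5/2}. \tag{9}
$$

If we also integrate over $k$, the momentum of $e_*$ becomes one more independent variable. The bound then acquires a factor $\ell_*^{-3/2}$.

For $0<y<1$, keep only the lines shorter than $y$ and call the connected components *clusters*. By minimality, $\mathcal T$ contains exactly $|S|-1$ lines of a cluster $S$ with $|S|$ vertices. Writing $\ln\ell=-\int_\ell^1dy/y$ for each line gives

$$
\ln Q=-\int_0^1\frac{dy}{y}\sum_S\rho(S),\qquad\rho(S)=\tfrac52(|S|-1)-\sum_{e\in S}p_e . \tag{10}
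$$

Give each fermion half-line the weight $3/4$ and each pair half-line the weight $1$. A vertex then carries $5/2$ and a line carries $p_e$. Hence

$$
\rho(S)=W_{\rm in}+W_{\rm out}-\tfrac52 , \tag{11}
$$

where $W_{\rm in}$ and $W_{\rm out}$ are the total weights of the incoming and outgoing legs of $S$. The legs are the half-lines at vertices of $S$ that belong to longer lines or to the external line.

The range $y\ge1/4N$ contributes only a bounded factor to $Q$, so let $y<1/4N$. Any simple directed path or cycle in a cluster then has total length below $1/2$. A directed cycle must have positive integer length, so clusters contain none. A directed path from $u$ to $v$ has length $s$ modulo 1, so no cluster contains such a path when $s\ge1/2$.

Let $n$ be the number of particles that enter $S$, counting a pair as two. The same number leaves. Order the vertices of $S$ so that all its lines point forward. The first vertex absorbs two particles from outside, so $n\ge2$. We need three cases.

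1. **Three or more particles.** The lightest legs that carry at least three particles are one pair and one fermion. Thus $W_{\rm in},W_{\rm out}\ge7/4$ and $\rho\ge1$.

2. **Two particles.** Each vertex after the first must absorb the entire output of its predecessor. The cluster is then a chain of pair lines and bubbles. Since bubbles are excluded, it is a single vertex, with $\rho=0$, or a single pair line, with $\rho=1/2$.

3. **Clusters containing $u$ and $v$ when $s\ge1/2$.** For $\Sigma$, a single pair line would run from $u$ to $v$, which is excluded. Hence $\rho\ge1$. For $\Pi$, let $A$ consist of $v$ and all vertices from which $v$ can be reached within $S$. Then $u\notin A$. No line of $S$ enters $A$, and at least one leaves it because $S$ is connected. Together with the external pair at $v$, at least three particles leave $A$. The legs entering $A$ therefore have weight at least $7/4$. Adding the external pair at $u$ gives $W_{\rm in}\ge11/4$. Reversing all arrows gives $W_{\rm out}\ge11/4$, so $\rho\ge3$.

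Set $\gamma=1/8N$, so that $\gamma|\mathcal F|<1/4$. Set $\alpha=1/2$ for $s<1/2$. For $s\ge1/2$, set $\alpha=3/4$ for $\Sigma$ and $\alpha=5/2$ for $\Pi$. The three cases show that every cluster obeys

$$
\rho(S)\ge\alpha\,\mathbf 1_{e_*\in S}+\gamma\,|\mathcal F\cap S| .
$$

Inserting this into (10) gives $Q\le C\ell_*^\alpha\prod_{e\in\mathcal F}\ell_e^\gamma$. Consequently,

$$
Q\prod_{e\in\mathcal T}\ell_e^{-1}\le C\,\ell_*^{\alpha-1}P(x),\qquad P(x)=\frac1{N_F}\sum_{\mathcal F'}\prod_{e\in\mathcal F'}\gamma\,\ell_e^{\gamma-1}. \tag{12}
$$

The sum runs over all $N_F$ spanning forests of two trees that separate $u$ from $v$. The $2N-2$ lengths of any such forest are coordinates for the $x_i$ with unit Jacobian. Thus $P$ is a probability density.

It remains to bound $\ell_*^{\alpha-1}$ for the norm $\|\cdot\|_\infty$, and $\ell_*^{\alpha-5/2}$ for the norm $\|\cdot\|_1$. For $s<1/2$, Eq. (8) gives $Cs^{-1/2}$ and $Cs^{-2}$. For $s\ge1/2$, it gives $C(1-s)^{-1/4}$ for $\Sigma$, while both factors are at most one for $\Pi$. Integrating over the $x_i$ proves (7).

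## IV. Numerical implementation

In this section the lines obey (1)–(3), as the T-matrix propagators do. We count two operations as elementary: evaluating a line at complex time, and drawing a momentum from $|X(k,s)|$. By (1) and isotropy, each is a one-dimensional problem.

### A. Sampling with bounded weights

As in tropical Monte Carlo integration [21], the power-counting bound serves as a sampling density. One sample of (6) is generated as follows.

1. Pick one of the $N_F$ forests uniformly. Draw its lengths independently from the density $\gamma\ell^{\gamma-1}$ on $(0,1)$. This fixes the $x_i$ with density $P(x)$.
2. Find a minimal spanning tree $\mathcal T$ for these $x_i$.
3. For each line outside $\mathcal T$, draw its momentum with density proportional to $|X_e(q,\ell_e)|$.
4. Return the integrand of (6) divided by the density of the sample.

The estimator is unbiased. By (2), each line outside $\mathcal T$ contributes at most $\|X_e(\ell_e)\|_1$. The modulus of the estimator is therefore at most $J/P(x)$ times the right-hand side of (9). By (12), *every sample* is bounded by $CJw(s)$.

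Steps 1–3 do not involve $t$, so one set of samples serves all real times at a given $s$. Moreover, by (2), the modulus of the integrand in (6) is at most $J$ times its value at $t=0$. Configurations from an imaginary-time algorithm such as that of Ref. [8] can thus be reweighted to real time with factors bounded by $J$.

For $s=1/2$, the smallest admissible slope gives $J=(1+4T^2t^2)^{N-1}$. For the diagram (4) at $T=0.16\,T_F$ and $t=5/\epsilon_F$, this is less than 13.

### B. Real frequencies

Choose $0<s_0\le1/2$. Let $\mathcal C_0$ run from $0$ to $s_0$ and then to $s_0+i\infty$. Let $\mathcal C_1$ run from $1$ to $1-s_0$ and then to $1-s_0+i\infty$. For $z=\omega+i\eta$ with $\eta>0$, define

$$
Y^R(k,z)=\int_{\mathcal C_0}d\tau\,e^{z\tau}\,Y(k,\tau)-\chi\int_{\mathcal C_1}d\tau\,e^{z(\tau-1)}\,Y(k,\tau), \tag{13}
$$

with $\chi=-1$ for $\Sigma$ and $\chi=+1$ for $\Pi$. On the vertical parts we use (6) with $\kappa=t/s_0$. By (7), $Y$ grows at most polynomially in $t$. The integrals therefore converge, are analytic in $z$, and do not depend on $s_0$.

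Now take $s_0=1/(2+|\omega|)$. Both exponentials in (13) are then bounded by $e^{1-\eta t}$. By (7), the integral of the modulus is at most

$$
Cs_0^{1/2}+Cs_0^{-1/2}\int_0^\infty dt\,e^{-\eta t}\Bigl(1+\frac{t^2}{s_0^2}\Bigr)^{N-1}\le R,\qquad R=C\Bigl(1+\frac{2+|\omega|}{\eta}\Bigr)^{2N-1}. \tag{14}
$$

At a positive Matsubara frequency we have $e^z=\chi$. Cauchy's theorem then reduces (13) to the Matsubara coefficient $\int_0^1ds\,e^{zs}Y(k,s)$. A function that is analytic and polynomially bounded for $\operatorname{Im}z\ge1$ is fixed by these values, by Carlson's theorem (cf. Ref. [22]). Hence $Y^R$ is the retarded diagram.

To evaluate it, draw $\tau$ on the two contours with density proportional to $e^{-\eta t}Jw(s)$, and then apply steps 1–4. The resulting estimator is unbiased and bounded by $R$, after enlarging the constant. Hoeffding's inequality [23], applied to the real and imaginary parts, shows that the mean of $N_s$ samples errs by more than $\epsilon$ with probability at most $4e^{-N_s\epsilon^2/4R^2}$.

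Restoring $T$, we arrive at our main result. *For any diagram of order $N$ without bubbles, built from lines that obey (1)–(3),*

$$
N_s=\frac{C}{\epsilon^2}\left(1+\frac{2T+|\omega|}{\eta}\right)^{4N-2}\ln\frac4{p_{\rm fail}} \tag{15}
$$

*samples give its contribution to $\Sigma^R(k,\omega+i\eta)$ within $\epsilon T$, except with probability $p_{\rm fail}$.* Each order has finitely many diagrams, so the same bound holds for the whole expansion through order $N$. The argument applies equally to $\Pi^R$. By multilinearity, errors of size $\epsilon'\le M$ in the lines, measured as in (3), change the result by at most $C\epsilon'R$.

The spectral function at Lorentzian resolution $\eta$ is $-2\operatorname{Im}[z-\xi_k-\Sigma^R(k,z)]^{-1}$. Here $\eta$ only specifies where the answer is read off, and it does not enter the internal lines. If $Y$ decays as $e^{-\lambda t}$ along the contours, one may set $\eta=0$ and stop at $t\sim\lambda^{-1}\ln(1/\epsilon)$. This time then replaces $1/\eta$ in (15).

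### C. Comparison to the Keldysh contour

To see why the tilt is needed, consider (4) on the Keldysh contour, with the vertices $1',2,2',3$ in this order on the forward branch. The path $1'\to2\to2'\to3$ and the line $1'\to3$ form a momentum loop in which every line runs forward. At large momentum these lines approach their vacuum forms, whose moduli do not depend on momentum.

With a cutoff $\Lambda$, the integral of the modulus over this loop thus grows as $\Lambda^3$. Direct sampling then has infinite variance in the zero-range limit, whatever the sampling density. On the tilted contour, a line that spans the real time $\Delta t$ also spans an imaginary time of at least $|\Delta t|/\kappa$, which damps the chirp.

## V. Self-consistency

We now keep any finite set of skeleton diagrams that includes the first order. In this section constants may also depend on $\kappa$.

As reference lines we use $G_0=-e^{-\xi_k\tau}/(1+e^{-\xi_k})$ and

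$$
\Gamma_0(k,\tau)=-\frac{4\pi}{m^{3/2}}\sum_{j\ge0}\frac{e^{-E_k(\tau+j)}}{\sqrt{\pi(\tau+j)}},\qquad E_k=\frac{k^2}{4m}+1 .
$$

Both obey (3). With the bubble in $\Pi$ subtracted as in App. A, the Dyson equations are

$$
\delta G\equiv G-G_0=G_0\star\Sigma\star G,\qquad\Gamma=\Gamma_0+\Gamma_0\star\Pi\star\Gamma-\frac m{4\pi a}\,\Gamma_0\star\Gamma , \tag{16}
$$

where $\star$ is the convolution in time. We evaluate each chain on the contour (5), with the dressed line starting at $x=0$ and the *reference line ending at the tip* $x=s$. Equations (6) and (16) then close on $D_\kappa$. For $Z=(\delta G,\Gamma)$ we use the norm

$$
|Z|_\tau=\|\delta G\|_\infty+s^{1/2}\|\delta G\|_1+s^{1/2}\|\Gamma\|_\infty+s^2\|\Gamma\|_1 . \tag{17}
$$

Higher truncations need not preserve the sign of the spectral functions, and we do not assume that they do. We assume that the imaginary-time solution has an analytic continuation $Z_*$ that obeys (3) inside $D_{\kappa'}$ for some $\kappa'>\kappa$. The argument of Sec. III B also applies to the chains in (16), whose absolute convergence is shown in App. B. Hence $Z_*$ solves the contour equations. Appendix B also supplies the bound on $\|\delta G\|_1$, so $|Z_*|_\tau\le M_*$ on $D_\kappa$ for some $M_*$.

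As in time-stepping solvers for the equilibrium Dyson equation [24,25], the equations at $t=0$ are solved first. Starting from any trial function, we then repeat three steps:

1. Reset $Z$ at $t=0$ to the imaginary-time solution.
2. Wherever $|Z|_\tau>M_*$, rescale $Z(\tau)$ to norm $M_*$. Call the result $Z_j$.
3. Evaluate the self-energies and then the right-hand sides of (16).

The sampling of Sec. IV A still has bounded weights here, provided the momenta are drawn from $|X_e(q,\tau_e)|$. We allow an error $\epsilon$ in the norm (17), both in the imaginary-time input and in the output of step 3. It accounts for sampling and interpolation.

Let $d_j(t)$ be the supremum of $|Z_j-Z_*|_\tau$ over $\tau\in D_\kappa$ with $|\operatorname{Im}\tau|\le t$. Rescaling moves $Z$ by $|Z|_\tau-M_*\le|Z-Z_*|_\tau$, so it at most doubles the error. In particular, $d_j(0)\le2\epsilon$ and $d_j\le2M_*$.

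Replace the lines in a diagram one at a time, and use (7) and App. A. This shows that the self-energy errors at real time $t'$ obey (7) with the prefactor $C\,d_j(|t'|)$.

In a chain of (16) with inner vertices $x_1$ and $x_2$, only the reference line touches the tip. All other factors have real-time arguments of modulus at most $\max(|h(x_1)|,|h(x_2)|)$. For $t>0$, the error of the chain is therefore at most

$$
C\int dx_1dx_2\,V_s(x_1,x_2)\,d_j\bigl(\max(|h(x_1)|,|h(x_2)|)\bigr),
$$

with an analogous single integral for $\Gamma_0\star\Gamma$. Appendix B shows that $\int V_s^{10/9}$ is bounded uniformly in $s$. The contour (5) gives

$$
\int_0^1dx\;d_j(|h(x)|)^{10}\le(2\epsilon)^{10}+\frac2\kappa\int_0^tdt'\,d_j(t')^{10}.
$$

Negative $t$ is treated in the same way. Hölder's inequality now yields a constant $K$ such that

$$
d_{j+1}(t)^{10}\le K\epsilon^{10}+K\int_0^tdt'\,d_j(t')^{10}.
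$$

By induction on $j$,

$$
d_j(t)^{10}\le K e^{Kt}\,\epsilon^{10}+(2M_*)^{10}\,\frac{(Kt)^j}{j!}. \tag{18}
$$

*The iteration thus converges from any starting point, faster than geometrically, and the remaining error is linear in $\epsilon$.* Neither weak coupling nor mixing of iterates is needed.

By (1), $-G(k,\tfrac12+it)$ is the Fourier transform of $\mathcal A_G/[2\cosh(\omega/2)]$. The iteration provides it for $|t|\le\kappa/2$, which corresponds to a frequency resolution of order $T/\kappa$.

## VI. Comparison with numerical analytic continuation

The existing route to spectra beyond the T-matrix is to sample in imaginary time and continue the result numerically. The loss of accuracy in such a continuation is well understood [26], and an example suffices here. For $t_0>0$, consider the retarded functions

$$
G_\pm(z)=\frac1{z+iT}\pm\frac{iT\,e^{izt_0}}{(z+iT)^2}.
$$

Both have nonnegative, normalized spectral functions. At all positive fermionic Matsubara frequencies they differ by less than $e^{-\pi Tt_0}/T$. At $z=i\eta$ with $\eta\le T$, however, the values of $-2\operatorname{Im}G_\pm$ differ by at least $e^{-\eta t_0}/T$. Multiplying by $T^2$ gives the same example for self-energies.

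Set $e^{-\eta t_0}=\epsilon$. A method that uses only Matsubara data, positivity and normalization then needs, in the worst case, an input accuracy of order $\epsilon^{\pi T/\eta}$. With statistical errors of order $N_s^{-1/2}$, this means

$$
N_s\sim\epsilon^{-2\pi T/\eta}. \tag{19}
$$

At the resolution $\eta=T/2$, Eq. (19) scales as $\epsilon^{-12.6}$. Equation (15) scales as $\epsilon^{-2}$ at every resolution.

## VII. Conclusions

We have extended the real-frequency calculation of Ref. [3] from the T-matrix to every order of the diagrammatic expansion of the zero-range Fermi gas. Each correction is an absolutely convergent integral and can be computed at the polynomial cost (15). The same contour gives a convergent self-consistent iteration for any finite truncation of the Luttinger-Ward functional.

These results have several limits. They concern the normal phase in equilibrium, and we have not implemented the algorithm. The constant in (15) grows with the order, and our bounds are not uniform as $T\to T_c$. Equation (18) presupposes that the truncated theory has a real-time solution, and its prefactor is not polynomial in $t$. Finally, the full series has zero radius of convergence [9]. We have not shown that the resummation used in imaginary time also converges in real frequencies.

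A natural first application is the diagram (4), evaluated with the propagators of Ref. [3]. It would show how the weak pseudogap found there responds to the leading vertex correction, without the ambiguities of NAC.

## Appendix A: The subtracted bubble

The bubble is $-G*G$, where $*$ is the momentum convolution at equal $\tau$. We subtract from it

$$
B(k,\tau)=-\sum_{j\ge0}\Bigl[\frac m{4\pi(\tau+j)}\Bigr]^{3/2}e^{-E_k(\tau+j)} .
$$

In frequency space, $B$ is the vacuum bubble with threshold $E_k$. The usual renormalization of the bare coupling $g_0$ gives

$$
\frac1{g_0}-B(k,i\nu_n)=\frac m{4\pi a}-\frac{m^{3/2}}{4\pi}\sqrt{E_k-i\nu_n}=\frac m{4\pi a}+\Gamma_0^{-1}(k,i\nu_n).
$$

This leads to (16), with the first-order term $\Pi^{(1)}=-G*G-B$.

Write $G=-g+r$, where $g=e^{-\xi_k\tau}$ and $r=\delta G+g/(e^{\xi_k}+1)$. The function $g$ obeys the bounds (3) for $G$. If the $\delta G$ terms of (17) are bounded, then $\|r\|_\infty\le C$ and $\|r\|_1\le Cs^{-1/2}$.

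We use $\|f*r\|_\infty\le\|f\|_\infty\|r\|_1$ and $\|f*r\|_1\le\|f\|_1\|r\|_1$. They bound $g*r$ and $r*r$ by $Cs^{-1/2}$ in the first norm and by $Cs^{-2}$ in the second.

The term $g*g$ combines with the $j=0$ term of $B$ into

$$
\Bigl(\frac m{4\pi\tau}\Bigr)^{3/2}e^{-k^2\tau/4m}\bigl(e^{-\tau}-e^{2\mu\tau}\bigr),
$$

whose modulus is at most $Cs^{-1/2}e^{-k^2s/4m}$. The terms with $j\ge1$ sum to at most $Ce^{-k^2/4m}$.

Hence $\Pi^{(1)}$ obeys (7). The same inequalities show that it is Lipschitz in $\delta G$ on bounded sets of the norm (17).

## Appendix B: Kernels of the Dyson equations

Let $\ell_1,\ell_2,\ell_3$ be the lengths of the dressed line, the self-energy and the reference line in a chain of (16). Their sum equals $s$ modulo 1 and is therefore at least $s$. Any two of them can serve as integration variables. The kernel $V_s$ is the product of the bounds (3) and (7) for these factors with the power of $s$ in (17). All factors carry the same momentum. For the norm $\|\cdot\|_1$, we may thus choose which one to integrate.

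**Pairs.** All factors obey the bounds (3) for $\Gamma$. For the norm $\|\cdot\|_1$ we integrate the longest factor, whose length satisfies $\ell_{\max}\ge s/3$. The kernels are $(s/\ell_{\max})^{1/2}$ or $(s/\ell_{\max})^2$, multiplied by $\ell^{-1/2}$ for each remaining length. Their $10/9$ powers are integrable uniformly in $s$. The same holds for a chain of two factors. In particular, the convolution of two functions that obey the bounds for $\Gamma$ obeys them again.

**Fermions.** For $\|\delta G\|_\infty$ the kernel is $w(\ell_2)$, whose $10/9$ power is integrable. For $\|\delta G\|_1$ we integrate the longer of the two fermion lines. With $b=\ell_1+\ell_3$ and $s\le b+\ell_2$,

$$
V_s\le Cs^{1/2}b^{-3/2}w(\ell_2)\le C\bigl[b^{-1}\ell_2^{-1/2}+b^{-3/2}\bigr](1-\ell_2)^{-1/4}.
$$

The measure is at most $b\,db$ on $0<b<2$. The length $\ell_2=(s-b)\bmod1$ is linear in $b$ on at most three intervals.

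Raise each term to the power $10/9$ and multiply by $b$. On each interval this gives a product of factors $|b-b_i|^{-c_i}$ with $c_i\ge0$ and

$$
\sum_ic_i=\tfrac74\cdot\tfrac{10}9-1=\tfrac{17}{18}<1 .
$$

By Hölder's inequality, the integral is bounded independently of the $b_i$, and hence of $s$.

## Appendix C: Bounds on the T-matrix propagators

We derive (3) from the three properties listed in Sec. II. By (2), it suffices to take $\tau=s$ real.

The functions $|G(k,s)|\le1$ and $|\Gamma(k,s)|$ are positive superpositions of exponentials in $s$, and hence convex. For $s\ge1/2$ they are therefore bounded by the integrable functions $\hat X(k)=|X(k,\tfrac12)|+|X(k,1^-)|$. Also, $\int_0^1ds\,|\Gamma(k,s)|=|\Gamma(k,i\nu_0)|\le C$, where $\nu_0=0$.

**Self-energy.** We have

$$
|\Sigma(k,s)|=\int\frac{d^3q}{(2\pi)^3}\,|\Gamma(\mathbf k+\mathbf q,s)|\,|G(q,1-s)| .
$$

For $s\ge1/2$ this is at most $\|\hat\Gamma\|_1$. Its integral over $s<1/2$ is at most $C\|\hat G\|_1$. It is again a positive superposition of exponentials, so convexity gives $|\Sigma(k,s)|\le\frac1{2s}\int_0^{2s}ds'\,|\Sigma(k,s')|\le C/s$ for $s\le1/2$.

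**Fermions.** At fixed $k$, define $[f]=\int_0^1ds\,|f(s)|+\sup_ss|f(s)|$. The two lengths in a convolution add up to at least $s$, so $[f\star f']\le[f][f']$. We have just shown that $[\Sigma]\le C$. Moreover $[G]\le2$, and $[G_0]\le Ck^{-2}$ for large $k$.

For large $k$, the inequality $[G]\le[G_0]+[G_0][\Sigma][G]$ then gives $[G]\le Ck^{-2}$. It follows that $[\delta G]\le Ck^{-4}$ and $|\delta G|\le[\Sigma\star G]\le Ck^{-2}$. Altogether,

$$
|\delta G(k,s)|\le C\min\bigl(1,\ k^{-2},\ s^{-1}k^{-4}\bigr).
$$

Integration gives $\|\delta G\|_1\le Cs^{-1/2}$. This proves (3) for $G$. By App. A, $\Pi^{(1)}$ then obeys the bounds (3) for $\Gamma$.

**Pairs.** Put $U=\Gamma_0\star\Pi^{(1)}-(m/4\pi a)\Gamma_0$. Iterating (16) gives

$$
\Gamma=\sum_{j=0}^5U^{\star j}\star\Gamma_0+U^{\star6}\star\Gamma .
$$

By App. B, each term of the sum obeys (3). For the remainder we use $|U(k,i\nu_n)|\le C|E_k-i\nu_n|^{-1/2}$ and $|\Gamma(k,i\nu_n)|\le C$. Its Matsubara sum is bounded by

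$$
C\sum_n|E_k-i\nu_n|^{-3}\le CE_k^{-2},
$$

which is bounded and integrable in $k$. This proves (3) for $\Gamma$.
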